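\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}

\title{Uniqueness of Equilibrium in Collective Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team improves a common technology through hidden effort.
Curello (2021) proves that the symmetric equilibrium is unique if the technology is a scalar that never depreciates, payoffs are smooth and concave, and effort eventually stops.
I dispense with these hypotheses.
For a general state with general Markov dynamics between innovations, a symmetric MPE exists if benefits grow subexponentially. From any initial state, it is the only strongly symmetric equilibrium for all but countably many arrival rates.
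If benefits grow slowly, as in the original model, there are no exceptional rates.
Both growth thresholds are sharp.
In the original model with strongly convex costs, I also determine, outside a borderline case, exactly when no other public perfect equilibrium exists, symmetric or not.
\end{abstract}

\section{Introduction}

When several agents improve a technology that all of them use, each agent's incentive to work depends on how hard she expects the others to work later. One might therefore expect many equilibria. Curello (2021) shows that a natural model of this situation, with hidden effort and lumpy innovations, has just one symmetric Markov perfect equilibrium (his Theorem 1), and no other strongly symmetric equilibrium (his Proposition 8). The same holds if agents may discard innovations (his Theorem 2).

His argument works backwards from the point at which progress ends. It needs a technology that only moves up a line, and a level beyond which even a planner would stop. He also assumes that payoffs are smooth, increasing and concave, and restricts the second and third derivatives of the cost. Yet technologies depreciate, have several attributes, are exposed to shocks, and may be worth improving forever. In these cases there is no last stage from which to work backwards.

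In this paper, I show that uniqueness is instead governed by how fast benefits can grow as innovations accumulate (Theorem~\ref{thm:main}). The state is general and follows an arbitrary Markov process between innovations, and payoffs need only be measurable in the state. If benefits grow subexponentially, then best and worst strongly symmetric equilibria exist and are Markov. Given the initial state, they coincide for all but countably many values of the arrival rate. They coincide for every arrival rate if benefits grow slowly, which covers sublinear benefits as well as Curello's model with any form of depreciation added. Under slow growth, larger teams and the option to discard innovations make everyone weakly better off (Proposition~\ref{prop:cs}).

Uniqueness without any growth condition is false (Proposition~\ref{prop:sharp}). With linear benefits, every non-empty countable set of arrival rates is the exceptional set for some cost function. With benefits that grow at any positive exponential rate, uniqueness can fail on an interval of arrival rates.

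I then return to Curello's model and drop the restriction to symmetric equilibria. Suppose that the second derivative of the cost is positive. Outside a borderline case, the symmetric equilibrium is the only public perfect equilibrium if and only if each game in a one-parameter family of static games has a unique Nash equilibrium (Theorem~\ref{thm:ppe}). This holds for every team size if the cost is sufficiently convex (Corollary~\ref{cor:convex}). In the borderline case the equivalence can fail, because agents may take turns (Proposition~\ref{prop:border}).

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:sym} treats symmetric equilibria, Section~\ref{sec:ppe} treats all equilibria, and Section~\ref{sec:concl} concludes. Proofs are in the appendices.

\subsection{Literature review}\label{sec:lit}

The closest work is Curello (2021), from which I take the game, the disposal option, and the use of monotone iteration to construct an equilibrium. He points out that his uniqueness result for strongly symmetric equilibria uses the absence of depreciation, and he expects disposal to remain beneficial with depreciation. Theorem~\ref{thm:main} removes that assumption, and Proposition~\ref{prop:cs} confirms the weak payoff ranking. He also remarks that the game has many asymmetric equilibria. Theorem~\ref{thm:ppe} shows that this depends on the curvature of the cost. For asymmetric equilibria in related games with linear costs, see Keller, Rady and Cripps (2005) and Bonatti and H\"orner (2011).

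The paper also relates to work on when history dependence adds nothing in continuous time. Abreu, Milgrom and Pearce (1991) identify the weakness of Poisson good news as an incentive device in repeated partnerships. Faingold and Sannikov (2011) and Bohren (2024) give conditions under which the unique equilibrium is Markov in games with one large player and Brownian signals. Like them, I examine histories at which the gap between two equilibria is nearly maximal. Non-Markov symmetric equilibria do matter if actions are observed (H\"orner, Klein and Rady, 2022) or the state is hidden (Ramos and Sadzik, n.d.).

Several tools are borrowed. Comparison principles for backward equations with jumps are given by Royer (2006) and Becherer, B\"uttner and Kentia (2016), among others. Their generators are continuous in the jump, whereas mine is discontinuous wherever agents are indifferent over effort. I deal with this by rescaling one solution, a device that Ishii (1987) used for eikonal equations. Lemma~\ref{lem:limit} is a version of the density theorems of Motoo and Mokobodzki (see Sharpe, 1988). The proof of Theorem~\ref{thm:ppe} uses a Lyapunov function of the type introduced by Cohen and Grossberg (1983), which is related to the potential of Dubey, Haimanko and Zapechelnyuk (2006).

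\section{Model}\label{sec:model}

In this section, I describe the game and the two growth conditions.

There are $n\ge2$ agents, who discount continuous time at rate $1$. The state $x$ lies in a Borel subset $X$ of a Polish space. Agent $i$ chooses hidden effort $a^i\in[0,1]$ and earns the flow $b(x)-c(a^i,x)$. The maps $b:X\to\mathbb R$ and $c:[0,1]\times X\to\mathbb R_+$ are Borel, and $c(\cdot,x)$ is continuous and convex with $c(0,x)=0$. Let $\kappa(x)$ be its right derivative at $0$.\footnote{Monotonicity is understood weakly throughout. Subscripts on $c$ denote partial derivatives.}

Agent $i$ innovates at rate $\lambda a^i$, where $\lambda>0$. An innovation moves the state from $x$ to a draw from a Markov kernel $K(x,\cdot)$. Between innovations, the state follows a time-homogeneous Markov process $(\xi_t)$ with c\`adl\`ag paths, whose law is Borel in its starting point. Write $P_tw(x)=\E_x[w(\xi_t)]$ and $Kw(x)=\int w(y)K(x,\dd y)$.

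There are two versions of the game. Under \emph{forced disclosure}, every innovation takes effect. Under \emph{disposal}, the innovator sees the draw and may secretly discard it. Put $\varphi(u)=u$ in the first case and $\varphi(u)=u^+$ in the second, and define
\[
Dw(x)=\int\varphi\big(w(y)-w(x)\big)K(x,\dd y),\qquad
D^+w(x)=\int\big(w(y)-w(x)\big)^+K(x,\dd y).
\]

\begin{definition}
Fix $\rho\in[0,1)$. A \emph{$\delta$-envelope} is a Borel map $\psi:X\to[1,\infty)$ with
\[
|b|\le\psi,\qquad P_t\psi\le e^{\rho t}\psi\ \text{ for all }t,\qquad D^+\psi\le\delta\psi .
\]
Growth is \emph{subexponential} if a $\delta$-envelope exists for every $\delta>0$. It is \emph{slow} if, for every $\delta>0$, some $\delta$-envelope also satisfies $D^+\psi\le\delta(1+\kappa)$.
\end{definition}

\noindent\textbf{Histories, strategies and solution concepts.}
A public history $h$ records the path of the state up to the present, and the dates and authors of disclosed innovations. Its current state is $x_h$. A strategy is a Borel effort rule $\sigma^i(h)\in[0,1]$ together with a Borel rule $d^i(h,y)\in\{0,1\}$ saying whether to disclose the draw $y$. Forced disclosure means $d^i\equiv1$. A \emph{public perfect equilibrium} (PPE) is a profile in which each strategy is a best response after every history, for every initial state. It is a \emph{strongly symmetric equilibrium} (SSE) if all agents use the same strategy, and a \emph{Markov perfect equilibrium} (MPE) if strategies depend on $h$ only through $x_h$. In an SSE, agents share a continuation payoff $V(h)$.

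A set of histories is \emph{null from $h$} if, under every profile, play starting at $h$ almost surely spends zero time in it. The SSE is \emph{unique from $x$} if there is a symmetric MPE, with effort $\alpha$ and payoff $v$, that has the following property. For each $h$ with $x_h=x$, every SSE yields $v(x)$ at $h$, and has the same continuation payoff and effort as this MPE outside a set that is null from $h$. Effort is allowed to differ where it is both free and useless, meaning that it costs nothing and $Dv=0$.\footnote{Disclosure is then determined up to indifference, by Lemma~\ref{lem:dp}.}

\medskip
\noindent\textbf{Discussion of the assumptions.}
The \emph{baseline model} is that of Curello (2021). In it, $X=\mathbb R_+$, $\xi$ is constant, and an innovation adds a draw $z$ from a continuous CDF $F$ with finite mean $\mu$ and convex support in $\mathbb R_+$ containing $0$. The maps $b\ge0$ and $c$ are twice continuously differentiable, $b$ is unbounded, and $b-c$ is increasing and concave in $x$. Further, $c_{12}>0$, $c_{11}$ is increasing in $x$, and $b'(0)>0=c_1(0,0)$. Finally, $b'(x)\to0$ or $\kappa(x)\to\infty$ as $x\to\infty$.

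\begin{proposition}\label{prop:growth}
Growth is slow if $b$ is bounded. Suppose instead that $X=\mathbb R_+$, $b$ is locally bounded, and $\xi$ has decreasing paths. Suppose also that, at every state, the size of an innovation is first-order stochastically dominated by one distribution $F$ on $\mathbb R_+$ with a finite moment of order $r\ge1$.
\begin{enumerate}
\item[(a)] Growth is slow if $b(x)=o(x)$, or if $b(x)=O(x^r)$ and $\kappa(x)/x^{r-1}\to\infty$.
\item[(b)] Growth is subexponential if $b(x)=O(x^r)$, or if $\log(1+|b(x)|)=o(x)$ and $F$ has a finite exponential moment.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:props}. By (a) with $r=1$, the baseline model has slow growth, and retains it under any deterministic or random depreciation.

\section{Symmetric equilibrium}\label{sec:sym}

In this section, I state the main result, show that its growth conditions are sharp, and describe equilibrium effort.

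\begin{theorem}\label{thm:main}
Let growth be subexponential. The following hold both under forced disclosure and under disposal.
\begin{enumerate}
\item[(a)] There are symmetric MPE with payoffs $\underline v$ and $\bar v$ such that every SSE satisfies $\underline v(x_h)\le V(h)\le\bar v(x_h)$ at every history $h$.
\item[(b)] For each $x$, the SSE is unique from $x$ for all but countably many $\lambda$.
\item[(c)] If growth is slow, the SSE is unique from every $x$, for every $\lambda$.
\end{enumerate}
\end{theorem}

Part (c) contains the existence and uniqueness claims of Curello's Theorems 1 and 2 and Proposition 8.\footnote{Effort is never useless in the baseline model. There $v\ge b$, and $Dv(x)=0$ would give $v(x)=b(x)$, hence $Dv(x)\ge Db(x)>0$.}

The proof is in Appendix~\ref{app:main}, and the idea is as follows. If a unit of effort is worth $p$, each agent picks some $a$ maximising $ap-c(a,x)$, and enjoys a flow surplus $nap-c(a,x)$. This surplus is increasing in $p$. Consider a history at which the advantage of one equilibrium over another is greatest. An innovation can only shrink the advantage, so it is worth weakly less in the better equilibrium. This suggests that the better equilibrium has the lower surplus, in which case it cannot have an advantage at all.

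The difficulty is that the surplus can jump in $p$, so a weak or approximate ranking of the values of $p$ says nothing about surpluses. Raising $\lambda$ slightly in the worse equilibrium makes the ranking strict. Hence the payoff intervals $[\underline v(x),\bar v(x)]$ for different $\lambda$ do not overlap, and only countably many are non-degenerate. Under slow growth, the ranking can be made strict without changing $\lambda$, by inflating one payoff function. The same argument compares different games.

\begin{proposition}\label{prop:cs}
Consider two games with the same $b$, $c$, $K$ and $\xi$, and with $\lambda\le\lambda'$ and $n\le n'$, where the second allows disposal if the first does. Suppose that growth is slow, or that it is subexponential and $\lambda<\lambda'$. Then $\bar v\le\underline v'$.
\end{proposition}

\subsection{Linear and exponential benefits}

The next result, proved in Appendix~\ref{app:props}, shows that neither $o(x)$ in Proposition~\ref{prop:growth} can be replaced by $O(x)$ without losing the corresponding part of Theorem~\ref{thm:main}. It also shows that `countably many' cannot be improved.

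\begin{proposition}\label{prop:sharp}
Let $X=\mathbb R_+$, let $\xi$ be constant, and let innovations add independent draws from a distribution with bounded support in $\mathbb R_+$ and mean $\mu>0$.
\begin{enumerate}
\item[(a)] Let $b(x)=x$. For every non-empty countable $E\subset(0,\infty)$, there is a cost $c(a)$ such that a continuum of symmetric MPE with distinct payoffs exists if $\lambda\in E$, while the SSE is unique from every state if $\lambda\notin E$.
\item[(b)] Let $b(x)=e^{\epsilon x}$ with $\epsilon>0$, let $c(a,x)=ab(x)/(2n)$, and put $\delta=\E[e^{\epsilon z}]-1$. If $2n\delta\le1/\lambda\le(3n-1)\delta$, then no effort and full effort are both symmetric MPE.
\end{enumerate}
\end{proposition}

In (a), agents are indifferent forever, so any constant effort in some range is an equilibrium. In (b), the prospect of fast growth makes today's innovation valuable enough to justify the effort that growth requires.

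\subsection{Equilibrium effort}

Curello's Theorem 1 also says that effort is below the efficient level, stops at the single-agent threshold, and is decreasing. These conclusions survive under weaker hypotheses. Call a Markov strategy \emph{efficient} if, when all agents use it, it maximises their payoff among symmetric profiles after every history.

\begin{proposition}\label{prop:shape}
Suppose that growth is slow, $\xi$ is constant and disclosure is forced. Let $\alpha$ be the symmetric MPE, taking $\alpha=0$ where $Dv=0$.
\begin{enumerate}
\item[(a)] $\alpha\le\alpha_*$ for every efficient Markov strategy $\alpha_*$.
\item[(b)] $\alpha>0$ outside $X_0=\{\lambda Db\le\kappa\}$. If innovations never lead out of $X_0$, then $\alpha=0$ on $X_0$.
\item[(c)] Suppose that $X=\mathbb R_+$, $K(x,\cdot)$ is stochastically increasing in $x$, and $Db$ is decreasing. If $c_1$ exists and both $c_1$ and $(1+\lambda na)c_1-\lambda c$ are increasing in $x$, then $v-b$ and $\alpha$ are decreasing.
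\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:props}. The baseline model satisfies all of these conditions, since $ac_1(a,x)-c(a,x)=\int_0^a s\,c_{11}(s,x)\,\dd s$.

\section{Other equilibria}\label{sec:ppe}

In this section, I ask when the symmetric MPE is the only PPE of the baseline model with forced disclosure.

I use two results of Curello (2021). By his Theorem 1, effort $\alpha_e$ and payoff $v_e$ in the symmetric MPE are continuous, and $\alpha_e$ is decreasing and is positive exactly on $[0,x_e)$, where $x_e>0$ solves $\lambda Db(x_e)=c_1(0,x_e)$. By his Proposition 9, no PPE features effort once the state exceeds $x_e$.

Let $\mathcal G_x$ be the static game in which each agent chooses $a_i\in[0,1]$ and receives
\[
u_i(a)=\frac{b(x)-c(a_i,x)+\lambda A\,Kv_e(x)}{1+\lambda A},\qquad A=\sum_{j=1}^na_j .
\]
This is her payoff at $x$ if efforts are held fixed until the next innovation and $\alpha_e$ is played afterwards. Put $y_e=\inf\{x:\alpha_e(x)<1\}<x_e$ and
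\[
\Lambda=\min_{y_e\le x\le x_e}\Big\{\big(1+\lambda n\alpha_e(x)\big)c_{11}(\alpha_e(x),x)-\lambda c_1(\alpha_e(x),x)\Big\}.
\]

\begin{theorem}\label{thm:ppe}
If $\Lambda<0$, there is an asymmetric MPE. If $\Lambda>0$ and $c_{11}>0$ on $[0,1]\times[0,x_e]$, then the following are equivalent.
\begin{enumerate}
\item[(i)] In every PPE, after every history, all agents follow $\alpha_e$ at almost all times.
\item[(ii)] $\alpha_e$ is the only MPE.
\item[(iii)] $\mathcal G_x$ has a unique pure Nash equilibrium for each $x\le x_e$.
\end{enumerate}
\end{theorem}

The results of this section are proved in Appendix~\ref{app:ppe}. The substance of the theorem is that (iii) implies (i). A PPE may vary effort over time while agents wait for an innovation, and it may reward innovators with lighter work later. A Lyapunov function rules out the first possibility. The condition $\Lambda>0$ rules out the second: small rewards then have proportionally small effects, and so they unravel from $x_e$ downwards.

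\begin{corollary}\label{cor:convex}
If $\lambda c_1(a,x)<(1+\lambda a)c_{11}(a,x)$ on $[0,1]\times[0,x_e]$, then (i) holds for every $n$. If $b(x)=x$ and $c(a,x)=ax+\gamma a^2/2$ with $\gamma\ge0$, then (i) holds for $\gamma>\lambda^2\mu$ and fails for $\gamma<\lambda^2\mu$.
\end{corollary}

The equivalence in Theorem~\ref{thm:ppe} does not extend to $\Lambda=0$.

\begin{proposition}\label{prop:border}
Let $n=2$, $\lambda=1$, $b(x)=x$, $c(a,x)=ax+a^2/2$, and $F(z)=\sqrt{z/3}$ on $[0,3]$. Then $\Lambda=0$ and (iii) holds, but (i) fails.
\end{proposition}

\section{Conclusion}\label{sec:concl}

Uniqueness of the symmetric equilibrium in collective innovation does not depend on concavity, irreversibility or an end to progress. It always holds if benefits grow slowly, holds generically if they grow subexponentially, and can fail robustly if they grow exponentially. In the baseline model, sufficiently convex costs eliminate asymmetric equilibria too.

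Some questions remain. I do not describe the shape of effort under depreciation. Nor do I characterise uniqueness among all PPE when $\Lambda=0$, or when $\Lambda>0$ but $c_{11}$ vanishes somewhere.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abreu, D., P. Milgrom and D. Pearce (1991). Information and timing in repeated partnerships. \emph{Econometrica} 59.

Becherer, D., M. B\"uttner and K. Kentia (2016). On the monotone stability approach to BSDEs with jumps: extensions, concrete criteria and examples. arXiv:1607.06644.

Bohren, J. A. (2024). Persistence in a dynamic moral hazard game. \emph{Theoretical Economics} 19.

Bonatti, A. and J. H\"orner (2011). Collaborating. \emph{American Economic Review} 101.

Cohen, M. A. and S. Grossberg (1983). Absolute stability of global pattern formation and parallel memory storage by competitive neural networks. \emph{IEEE Transactions on Systems, Man, and Cybernetics} 13.

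Curello, G. (2021). Incentives for collective innovation. arXiv:2109.01885. Results are numbered as in the revised version.

Dubey, P., O. Haimanko and A. Zapechelnyuk (2006). Strategic complements and substitutes, and potential games. \emph{Games and Economic Behavior} 54.

Faingold, E. and Y. Sannikov (2011). Reputation in continuous-time games. \emph{Econometrica} 79.

H\"orner, J., N. Klein and S. Rady (2022). Overcoming free-riding in bandit games. \emph{Review of Economic Studies} 89.

Ishii, H. (1987). A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type. \emph{Proceedings of the American Mathematical Society} 100.

Keller, G., S. Rady and M. Cripps (2005). Strategic experimentation with exponential bandits. \emph{Econometrica} 73.

Ramos, J. and T. Sadzik (n.d.). Partnership with persistence. Working paper, SSRN 3308865.

Royer, M. (2006). Backward stochastic differential equations with jumps and related non-linear expectations. \emph{Stochastic Processes and their Applications} 116.

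Sharpe, M. (1988). \emph{General Theory of Markov Processes}. Academic Press.
\par\endgroup

\appendix

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:cs}}\label{app:main}

I characterise equilibria recursively (Lemma~\ref{lem:dp}), establish a limit lemma and a comparison principle (Lemmas~\ref{lem:limit}--\ref{lem:comp}), and then prove the two results.

Absent innovations, the history is itself a Markov process $(h_t)$, obtained by appending the path of $\xi$. I write $P_t$ for its transition operator too, and view functions of the state as functions of the history. For $k\ge0$ let
\[
R_k=\int_0^\infty e^{-(1+k)t}P_t\,\dd t,\qquad R=R_0 .
\]
Each $R(h,\cdot)$ is a probability measure. The kernels $RP_t$, and all products of kernels $R_k$, have the form $\int\phi(s)P_s\,\dd s$. At each $h$ they are therefore absolutely continuous with respect to $R(h,\cdot)$. A set $N$ is \emph{negligible} if $R\mathbf 1_N\equiv0$.

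Given an envelope $\psi$, write $w=O(\psi)$ if $w$ is Borel and $w/\psi$ is bounded. Since $R_k\psi\le\psi/(1+k-\rho)$ and $R=R_k+kR_kR$, for $w,g=O(\psi)$ we have
\begin{equation}\label{eq:res}
w=Rg\iff w=R_k(g+kw).
\end{equation}
Put $C=2/(1-\rho)$, and call a $\delta$-envelope \emph{admissible} if $n\lambda\delta\le(1-\rho)/2$. Let $\Delta^jw(h,y)$ be the change in $w$ when agent $j$ discloses the draw $y$ at $h$. Integrals $\int\cdot\,\dd K$ are over $y$ with respect to $K(x_h,\cdot)$.

\subsection{Recursive characterisation}

\begin{lemma}\label{lem:dp}
Let $n\ge1$ and let $\psi$ be admissible. A profile is a PPE with continuation payoffs $(V^i)$ if and only if, for each $i$, the following hold: $V^i=O(\psi)$; outside a negligible set, $(\sigma^i(h),d^i(h,\cdot))$ maximises
\begin{equation}\label{eq:br}
a\lambda\int d\cdot\Delta^iV^i\,\dd K-c(a,x_h)
\end{equation}
over feasible $(a,d)$; and
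\begin{equation}\label{eq:rec}
V^i=R\Big[b-c(\sigma^i,\cdot)+\lambda\sum_j\sigma^j\int d^j\,\Delta^jV^i\,\dd K\Big].
\end{equation}
In that case $|V^i|\le C\psi$.
\end{lemma}

\begin{proof}
Generate play by giving each agent $j$ an independent Poisson clock of rate $\lambda$, and letting her innovate with probability $\sigma^j$ when it rings. Put $k=n\lambda$ and
\[
Qw=R_k\Big[kw+\lambda\sum_j\sigma^j\int d^j\,\Delta^jw\,\dd K\Big],\qquad
Tw=R_k[b-c(\sigma^i,\cdot)]+Qw .
\]
Then $Qw$ is the expected discounted value of $w$ just after the next ring. So $Q$ is positive and linear, and $i$'s payoff is $\sum_{m\ge0}Q^mR_k[b-c(\sigma^i,\cdot)]$, possibly $-\infty$. Moreover $Q\psi\le\frac{k(1+\delta)}{1+k-\rho}\psi$, and this fraction is less than $1$. Hence the payoff is a fixed point of $T$, and equals $\lim_mT^mw$ for every $w=O(\psi)$. The part of the payoff due to $b$ is at most $\psi/(1-\rho-k\delta)\le C\psi$ in absolute value. As $i$ can avoid all costs, $|V^i|\le C\psi$ in any PPE.

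Suppose that $V^i=TV^i=O(\psi)$, and let $\hat T$ be the operator after a deviation by $i$. Then $\hat TV^i-V^i$ is $R_k$ applied to the change in \eqref{eq:br}. If $i$ maximises \eqref{eq:br} outside a negligible set, then $\hat TV^i\le V^i$, and iterating shows that the deviation is unprofitable. Otherwise, let her deviate to the smallest maximising effort, disclosing (if she has a choice) when $\Delta^iV^i\ge0$. Then $\hat TV^i\ge V^i$, strictly somewhere, and iterating shows that this deviation is profitable. Finally, maximisation gives $c(\sigma^i,\cdot)=O(\psi)$ outside a negligible set, so $V^i=TV^i$ is equivalent to \eqref{eq:rec} by \eqref{eq:res}.
\end{proof}

Let $\pi(x,p)=\max_a\{ap-c(a,x)\}$, let $[a^-(x,p),a^+(x,p)]$ be the set of maximisers, and define the Borel maps
\[
H^\pm(x,p)=\pi(x,p)+(n-1)\,p\,a^\pm(x,p).
\]
Since $a^-$ and $a^+$ are the one-sided derivatives of the convex function $\pi(x,\cdot)$, $H^-$ is left-continuous in $p$ and $H^+$ is right-continuous. Also,
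\begin{equation}\label{eq:H}
\begin{gathered}
0\le H^-\le H^+\le np^+,\qquad H^+(x,p)=0\ \text{ if }p<\kappa(x),\\
H^+(x,p)\le H^-(x,p')\ \text{ if }p<p'.
\end{gathered}
\end{equation}

Given an SSE with effort $\sigma$ and payoff $V$, put $p^j=\lambda\int\varphi(\Delta^jV)\,\dd K$. By Lemma~\ref{lem:dp}, outside a negligible set, $\sigma$ lies in $[a^-(x,p^j),a^+(x,p^j)]$ and agent $j$'s innovations contribute $\sigma p^j$ to the bracket in \eqref{eq:rec}. Put $f^j=\pi(x,p^j)+(n-1)\sigma p^j$ where $\sigma$ lies in that interval, and $f^j=H^-(x,p^j)$ elsewhere. If $f$ is the average of the $f^j$, then
\begin{equation}\label{eq:sse}
V=R(b+f),\qquad H^-(x,p^j)\le f^j\le H^+(x,p^j).
\end{equation}
For a symmetric MPE, $p^j$ and $f^j$ are functions of the state that do not depend on $j$.

Conversely, suppose that functions $v,f=O(\psi)$ of the state satisfy
\begin{equation}\label{eq:mpe}
v=R(b+f),\qquad H^-(x,p)\le f\le H^+(x,p),\qquad p=\lambda Dv .
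\end{equation}
Put $\alpha=(f-\pi(x,p))/((n-1)p)$ where $p>0$, and $\alpha=0$ elsewhere. Under disposal, let agents disclose when $v(y)\ge v(x)$. By Lemma~\ref{lem:dp}, this is a symmetric MPE with payoff $v$.

\subsection{Limits and comparison}

For $w=O(\psi)$, put $\partial w=\limsup_{m\to\infty}m\,(w-e^{-1/m}P_{1/m}w)$. The next lemma holds both on histories and on states.

\begin{lemma}\label{lem:limit}
(a) Fix $h$ and $w,g=O(\psi)$. If $w=Rg$ holds $R(h,\cdot)$-a.e., then so does $\partial w=g$.

(b) If $|g_m|\le L\psi$ for all $m$ and $Rg_m\to w$ pointwise, then $w=Rg$ for some Borel $g$ with $\liminf_mg_m\le g\le\limsup_mg_m$.
\end{lemma}

\begin{proof}
(a) By absolute continuity of $RP_t$, we may assume that $w=Rg$ everywhere. Then $\partial w=\limsup_mM_mg$, where $M_m=m\int_0^{1/m}e^{-s}P_s\,\dd s$. Suppose first that $g\ge0$. By Lebesgue's differentiation theorem and Fubini's theorem, for a.e.\ $u$ we have $m\int_0^{1/m}e^{-s}g(h_{u+s})\,\dd s\to g(h_u)$ almost surely. Conditioning on $h_u$ and using Fatou's lemma gives $\liminf_mM_mg\ge g$, $R(h,\cdot)$-a.e. For general $g$ with $|g|\le L\psi$, apply this to $L\psi\pm g$. As $M_m\psi\le\psi$, we get $\liminf_mM_m(\pm g)\ge\pm g$, which proves (a).

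(b) Fix $h$. The functions $g_m/\psi$ are bounded in $L^2(R(h,\cdot))$. By weak compactness and Mazur's lemma, there are finite convex combinations $\tilde g_m$ of $\{g_l:l\ge m\}$ that converge $R(h,\cdot)$-a.e. Put $g^h=\limsup_m\tilde g_m$, which lies between $\liminf_mg_m$ and $\limsup_mg_m$. By dominated convergence and absolute continuity of $R^2$, the equality $w=Rg^h$ holds at $h$ and $R(h,\cdot)$-a.e. So $\partial w=g^h$ holds $R(h,\cdot)$-a.e., by (a).

Let $g$ be the median of $\liminf_mg_m$, $\partial w$ and $\limsup_mg_m$. It does not depend on $h$, and it equals $g^h$ outside an $R(h,\cdot)$-null set. Hence $Rg(h)=w(h)$ for all $h$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $Y=Rg$ with $g=O(\psi)$, and let $\chi:X\to\mathbb R_+$ be Borel with $P_t\chi\le e^{\rho t}\chi$ for all $t$. If $S=\sup(Y-\chi)/\psi>0$, then for each $\eta>0$ there is a history at which
\[
Y>\chi+(S-\eta)\psi\qquad\text{and}\qquad g>(1-\rho)(\chi+S\psi/2).
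\]
\end{lemma}

\begin{proof}
Let $|g|\le L\psi$, so that $S$ is finite, and put $k=L/\eta$. Wherever either inequality fails,
\[
g+kY\le(1+k-\rho)\chi+\big(k+\tfrac{1-\rho}2\big)S\psi .
\]
If this held everywhere, \eqref{eq:res} would give $Y\le\chi+\frac{k+(1-\rho)/2}{k+1-\rho}S\psi$, contrary to the definition of $S$.
\end{proof}

\begin{lemma}\label{lem:comp}
Under the hypotheses of Proposition~\ref{prop:cs}, take an SSE of each game, at least one of them Markov. Their payoffs satisfy $V\le V'$.
\end{lemma}

\begin{proof}
A Markov payoff can be viewed as a function on the histories of the other game. So we may write \eqref{eq:sse} for both equilibria on one space, with a common range for $j$. Since $H^-$ increases with $n$, \eqref{eq:H} shows that
\begin{equation}\label{eq:rank}
f^j>f'^j\quad\Longrightarrow\quad p^j\ge p'^j,\quad p^j\ge\kappa,\quad np^j\ge f^j-f'^j .
\end{equation}

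Fix $\epsilon\ge0$ and a function $\chi$ as in Lemma~\ref{lem:max}, both to be specified below. Put
\[
Y=(1+\epsilon)V-V'=Rg,\qquad g=f-f'+\epsilon(b+f).
\]
Suppose that $Y>\chi$ somewhere. Let $\psi$ be a $\delta$-envelope that is admissible in both games, where $\delta$ can be as small as we like. Then $g=O(\psi)$ by Lemma~\ref{lem:dp} and \eqref{eq:H}, and $S>0$. Apply Lemma~\ref{lem:max} with $\eta=S\delta$. At the resulting history, with state $x$,
\begin{equation}\label{eq:big}
f-f'+\epsilon(b+f)>(1-\rho)(\chi+S\psi/2).
\end{equation}
As $Y\le\chi+S\psi$ everywhere, we also have, for all $j$ and $y$,
\[
(1+\epsilon)\Delta^jV\le\Delta^jV'+\chi(y)-\chi(x)+S\big(\psi(y)-\psi(x)\big)+S\delta\psi(x).
\]
The map $\varphi$ is increasing and positively homogeneous, and $\varphi(u+u_1)\le\varphi'(u)+u_1^+$, where $\varphi'$ is its counterpart in the second game. Integrating therefore gives
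\begin{equation}\label{eq:small}
(1+\epsilon)\,p^j/\lambda\le p'^j/\lambda'+D^+\chi+2S\delta\psi\qquad\text{for all }j.
\end{equation}

\emph{Case 1: $\lambda<\lambda'$.} Take $\epsilon=0$ and $\chi=0$. By \eqref{eq:big} and \eqref{eq:rank}, some $j$ has $p^j\ge p'^j$ and $np^j>(1-\rho)S\psi/2$. Then \eqref{eq:small} yields $(1-\rho)(1/\lambda-1/\lambda')<4n\delta$, which is false for small $\delta$. So $V\le V'$.

\emph{Case 2: $\lambda=\lambda'$ and growth is slow.} Put $M=(1+3n\lambda C)/(1-\rho)$. Take $\theta\in(0,1]$ so small that $\lambda M\theta\le1/2$ and $\theta$-envelopes are admissible. Let $\psi_0$ be a $\theta$-envelope with $D^+\psi_0\le\theta(1+\kappa)$. As $|V|\le C\psi_0$, we have $p^j\le3\lambda C\psi_0$, and so $b+f\le(1-\rho)M\psi_0$. Take any $\epsilon>0$ and
\[
\chi=\epsilon M\psi_0+\frac{2n\lambda M\theta}{1-\rho}.
\]
By \eqref{eq:big} and \eqref{eq:rank}, some $j$ has $p^j\ge p'^j$, $p^j\ge\kappa$ and
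\[
np^j>2n\lambda M\theta+(1-\rho)S\psi/2 .
\]
For this $j$, \eqref{eq:small} gives $\epsilon p^j/\lambda\le\epsilon M\theta(1+p^j)+2S\delta\psi$, so that
\[
np^j\le2n\lambda M\theta+4n\lambda S\delta\psi/\epsilon .
\]
The last two displays are incompatible once $8n\lambda\delta\le(1-\rho)\epsilon$. Hence $(1+\epsilon)V-V'\le\chi$ everywhere. Let $\epsilon\to0$ and then $\theta\to0$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:cs}]
\emph{Step 1: a symmetric MPE exists.} Fix an admissible $\delta$-envelope $\psi$. For $m=0,1,\dots$, let
\[
H_m(x,p)=\inf_{q\in\mathbb Q}\big\{H^-(x,q)+m(p-q)^+\big\}.
\]
This map is Borel, increasing in $m$, and increasing and $m$-Lipschitz in $p$, with $0=H_0\le H_m\le H^-$. For any $q$, we have $H_m(x,p)\ge\min\{H^-(x,q),m(p-q)\}$. So the one-sided continuity of $H^\pm$ implies that, whenever $p_m\to p$,
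\begin{equation}\label{eq:Hm}
H^-(x,p)\le\liminf_mH_m(x,p_m)\le\limsup_mH_m(x,p_m)\le H^+(x,p).
\end{equation}
On functions $w=O(\psi)$ of the state, define
\[
T_mw=R_{m\lambda}\big[b+H_m(\cdot,\lambda Dw)+m\lambda w\big].
\]
If $w\le w'$, then $Dw\le Dw'+(w'-w)$, so $T_m$ is increasing. Also $T_m(C\psi)\le C\psi$, because $1+n\lambda C\delta\le2=C(1-\rho)$.

I construct $w_0\le w_1\le\dots\le C\psi$ with $w_m=R[b+H_m(\cdot,\lambda Dw_m)]$. Start from $w_0=Rb$. Given $w_{m-1}$, \eqref{eq:res} and $H_m\ge H_{m-1}$ show that $T_mw_{m-1}\ge w_{m-1}$. The iterates of $T_m$ from $w_{m-1}$ thus increase to some $w_m\le C\psi$. It is a fixed point by dominated convergence, and \eqref{eq:res} gives the required equation.

Let $v_\lambda=\lim_mw_m$. Then $Dw_m\to Dv_\lambda$ by dominated convergence. By Lemma~\ref{lem:limit}(b) and \eqref{eq:Hm}, $v_\lambda$ satisfies \eqref{eq:mpe} for some $f_\lambda$. So it is the payoff of a symmetric MPE $\alpha$.

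\emph{Step 2: part (a).} By Lemma~\ref{lem:comp}, $v_\lambda$ is increasing in $\lambda$, and every SSE payoff under $\lambda$ lies between
\[
\underline v=\lim_{\lambda'\uparrow\lambda}v_{\lambda'}\qquad\text{and}\qquad\bar v=\lim_{\lambda'\downarrow\lambda}v_{\lambda'} .
\]
Choose one envelope that is admissible for all $\lambda'\le\lambda+1$. Along a sequence $\lambda'\downarrow\lambda$, we have $\lambda'Dv_{\lambda'}\to\lambda D\bar v$. So all limit points of $f_{\lambda'}(x)$ lie between $H^-(x,\lambda D\bar v(x))$ and $H^+(x,\lambda D\bar v(x))$. By Lemma~\ref{lem:limit}(b), $\bar v$ satisfies \eqref{eq:mpe}, and likewise so does $\underline v$. This proves (a). Proposition~\ref{prop:cs} now follows from Lemma~\ref{lem:comp}.

\emph{Step 3: payoffs in (b) and (c).} Fix $x$, and $h$ with $x_h=x$. Let $\bar K$ be the kernel on histories that appends a disclosed innovation by a uniformly chosen agent. Define probability measures
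\[
\nu_0=\sum_{m\ge0}2^{-m-1}(R\bar K)^m(h,\cdot),\qquad\nu=\nu_0R .
\]
They do not depend on $\lambda$, and their marginals on the current state depend on $h$ only through $x$. The map $\lambda\mapsto\int\arctan v_\lambda\,\dd(\nu_0+\nu)$ is increasing, so it is continuous outside a countable set. At a continuity point, $\underline v=\bar v$ holds $(\nu_0+\nu)$-a.e. If growth is slow, Proposition~\ref{prop:cs} gives $\underline v=\bar v$ everywhere, for every $\lambda$. In either case, every SSE has $V=v_\lambda$, $(\nu_0+\nu)$-a.e.\ and in particular at $h$.

\emph{Step 4: effort in (b) and (c).} As $\nu\bar K\le2\nu_0$, Step 3 gives $p^j=p:=\lambda Dv_\lambda$ for all $j$, $\nu$-a.e. It also gives $R(f-f_\lambda)=0$, $\nu$-a.e. Applying Lemma~\ref{lem:limit}(a) with $w=0$, at $\nu_0$-almost every history, shows that $f=f_\lambda$, $\nu$-a.e. Negligible sets are $\nu$-null, so this says that $(\sigma-\alpha)p=0$, $\nu$-a.e. Where $p=0$, any optimal effort is free and useless.

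It remains to check that a $\nu$-null set $N$ is null from $h$. In the notation of Lemma~\ref{lem:dp}, the expected discounted time spent in $N$ is $\sum_mQ^mR_k\mathbf 1_N(h)$. This vanishes, because $Q\le kR_k(I+\bar K)$ and powers of $R_k$ are absolutely continuous with respect to $R$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:growth}, \ref{prop:sharp} and \ref{prop:shape}}\label{app:props}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
For bounded $b$, use a constant envelope. The envelopes below are increasing, so $P_t\psi\le\psi$ and $D^+\psi(x)\le\E_F[\psi(x+z)]-\psi(x)$. If $b=o(x)$, use $\psi=\epsilon x+M$. If $\log(1+|b|)=o(x)$, use $\psi=Me^{\epsilon x}$. In both cases, choose $\epsilon$ small given $\delta$, and then $M$ large.

If $|b|\le L(1+x)^r$ with $L\ge1$, use $\psi=L(1+\max\{x,M\})^r$. With $L'=r\E_F[z(1+z)^{r-1}]$,
\[
D^+\psi(x)\le LL'(1+x)^{r-1}\le\frac{L'}{1+M}\psi(x).
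\]
So $\psi$ is a $\delta$-envelope for large $M$. If $\kappa(x)/x^{r-1}\to\infty$, the first bound gives $D^+\psi\le\delta\kappa$ above some $\bar x$ that does not depend on $M$. On $[0,\bar x]$, we have $D^+\psi\le L\E_F[((1+\bar x+z)^r-(1+M)^r)^+]$, which is below $\delta$ for large $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
When $\xi$ is constant, $R$ acts as the identity on functions of the state.

(a) Take a distribution with finite mean that is concentrated on $\mu E$ and charges each of its points. Let $c(a)$ be the integral of its quantile function over $[0,a]$. Then $H^\pm$ do not depend on $x$, and $H^-(p)<H^+(p)$ exactly when $p\in\mu E$. For every constant $f\in[H^-(\lambda\mu),H^+(\lambda\mu)]$, the function $v(x)=x+f$ satisfies \eqref{eq:mpe}. This gives a continuum of equilibria for $\lambda\in E$. If $\lambda\notin E$, then $H^-$ is continuous at $\lambda\mu$. Proposition~\ref{prop:cs}, applied with rates tending to $\lambda$ from either side, then gives $\underline v=\bar v$. Steps 3 and 4 above complete the proof.

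(b) Take $\rho=0$. Then $b$ is an admissible $\delta$-envelope, as $n\lambda\delta\le1/2$. By Lemma~\ref{lem:dp}, no effort is an equilibrium, with payoff $b$, if $\lambda\delta\le1/(2n)$. Full effort has payoff $\theta b$ with $\theta=(1-\frac1{2n})/(1-n\lambda\delta)$. It is an equilibrium if $\lambda\delta\theta\ge1/(2n)$, which is equivalent to $1/\lambda\le(3n-1)\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Write $p=\lambda Dv$. Here $v-b=n\alpha p-c(\alpha,x)\ge\pi(x,p)\ge0$, and $\alpha>0$ implies $p>0$.

(a) An efficient $\alpha_*$ is optimal for a single agent with rate $n\lambda$, and its payoff satisfies $v_*\ge v$. By Lemma~\ref{lem:dp}, $\alpha_*$ maximises $ap_*-c(a,x)$ and $v_*=b+\pi(x,p_*)$, where $p_*=n\lambda Dv_*$. If $\alpha(x)>\alpha_*(x)$, then $p\ge p_*$ and $p>0$ at $x$. Hence
\[
Kv-b\ge\pi(x,p)+p/\lambda>\pi(x,p_*)+p_*/(n\lambda)=Kv_*-b
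\]
at $x$, which contradicts $v\le v_*$.

(b) If $\alpha(x)=0$, then $v(x)=b(x)$, so $\kappa(x)\ge p(x)\ge\lambda Db(x)$. If $X_0$ is never left, then $b$ satisfies \eqref{eq:mpe} with $f=0$ in the game restricted to $X_0$. By Theorem~\ref{thm:main}(c), $v=b$ on $X_0$. So $\alpha p=0$, and hence $\alpha=0$, on $X_0$.

(c) As $c_1$ is increasing in $x$, the maps $\pi$, $a^-$ and $H_m$ are decreasing in $x$. For $W=w-b$,
\[
(1+m\lambda)(T_mw-b)=H_m\big(x,\lambda(Db+KW-W)\big)+m\lambda W .
\]
The right-hand side is increasing in the values of $Db+KW$ and of $W$. So $T_mw-b$ is decreasing whenever $w-b$ is. By Step 1 of Appendix~\ref{app:main}, $v-b$ is decreasing, and hence so is $G=Kv-b=Db+K(v-b)$.

Put $\Gamma=(1+\lambda na)c_1-\lambda c$, and note that $\lambda G=(1+\lambda n\alpha)p-\lambda c(\alpha,x)$. Suppose that $x<x'$ and $a=\alpha(x)<\alpha(x')$. Then $p(x)\le c_1(a,x)$, so $\lambda G(x)\le\Gamma(a,x)$. Also $p(x')\ge c_1(a,x')$ and $p(x')>0$. Optimality of $\alpha(x')$ then gives
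\[
\lambda G(x')>(1+\lambda na)p(x')-\lambda c(a,x')\ge\Gamma(a,x')\ge\Gamma(a,x)\ge\lambda G(x),
\]
a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{thm:ppe}, Corollary~\ref{cor:convex} and Proposition~\ref{prop:border}}\label{app:ppe}

I first analyse the static games (Lemma~\ref{lem:static}), then prove a stability estimate (Lemma~\ref{lem:stab}), and then deduce the three results.

Put $G=Kv_e-b$ and $p_e=\lambda Dv_e$. Both are continuous, and $G$ is decreasing by the proof of Proposition~\ref{prop:shape}(c). Also $G\ge Db>0$, since $b$ is concave, increasing and unbounded, and hence strictly increasing. I often suppress the argument $x$.

\begin{lemma}\label{lem:static}
A profile $a$ is a Nash equilibrium of $\mathcal G_x$ if and only if each $a_i$ maximises $a'q_i-c(a')$ over $a'$, where
\begin{equation}\label{eq:q}
q_i=\frac{\lambda\,(G+c(a_i))}{1+\lambda A}.
\end{equation}
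In that case, playing $a$ at $x$ and $\alpha_e$ elsewhere is an MPE. The unique symmetric equilibrium of $\mathcal G_x$ is $\alpha_e(x)$, for which $q_i=p_e(x)$.
\end{lemma}

\begin{proof}
We have $u_i=Kv_e-q_i/\lambda$. A deviation to $a'$ is unprofitable if and only if $\lambda(G+c(a'))\ge q_i(1+\lambda(A-a_i+a'))$, which rearranges to $a'q_i-c(a')\le a_iq_i-c(a_i)$. For the second claim, let $V^i$ equal $u_i(a)$ at $x$ and $v_e$ elsewhere. As $F$ has no atoms, $KV^i=Kv_e$, so Lemma~\ref{lem:dp} applies. The last claim follows from Lemma~\ref{lem:dp} and the uniqueness of the symmetric MPE.
\end{proof}

If $c_{11}>0$ on $[0,1]\times[0,x_e]$, then $as-c(a,x)$ has a unique maximiser $\hat a(s,x)$. It is continuous, and Lipschitz in $s$ uniformly over $x\le x_e$. For $q\in\mathbb R^n$, define
\[
\Psi_i(q,x)=q_i\Big(1+\lambda\sum_j\hat a(q_j)\Big)-\lambda\big(G+c(\hat a(q_i))\big).
\]
By Lemma~\ref{lem:static}, (iii) implies that $p_e(x)\mathbf 1$ is the only zero of $\Psi(\cdot,x)$. Below, $|\cdot|$ is the maximum norm.

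\begin{lemma}\label{lem:stab}
Suppose that $\Lambda>0$, $c_{11}>0$ on $[0,1]\times[0,x_e]$, and (iii) holds. For each $B$ there is $L$ with the following property. If $x\le x_e$ and $q:\mathbb R_+\to[-B,B]^n$ is absolutely continuous with $|\dot q-\Psi(q,x)|\le e$ a.e., then $|q(t)-p_e(x)\mathbf 1|\le Le$ for all $t$.
\end{lemma}

\begin{proof}
I use the following fact. If a bounded, absolutely continuous $y:\mathbb R_+\to\mathbb R$ satisfies $\operatorname{sgn}(y)\dot y\ge\theta|y|-e$ a.e., with $\theta>0$, then $|y|\le e/\theta$. Otherwise $|y|$ would grow exponentially.

\emph{Step 1: the estimate holds for paths that stay near $p_e\mathbf 1$.} Let $\zeta(s,x)=(c_1/c_{11})(\hat a(s,x),x)$ if $c_1(0,x)\le s\le c_1(1,x)$, and $\zeta=0$ otherwise. Then $\zeta$ is upper semicontinuous, and
\begin{equation}\label{eq:diff}
\Psi_i-\Psi_j=\int_{q_j}^{q_i}\Big[1+\lambda\sum_l\hat a(q_l)-\lambda\zeta(s,x)\Big]\dd s .
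\end{equation}
I claim that the integrand is positive when $q=p_e(x)\mathbf 1$ and $s=p_e(x)$. For $x\in[y_e,x_e]$, this follows from $\Lambda>0$. If $y_e>0$, then $\alpha_e=1$ on $[0,y_e]$, where \eqref{eq:q} gives
\[
(1+\lambda n)\big(p_e-c_1(1)\big)=\lambda G-\lambda\big(c_1(1)-c(1)\big)-\big(1+\lambda(n-1)\big)c_1(1).
\]
This expression is strictly decreasing in $x$, and non-negative at $y_e$. So $p_e(x)>c_1(1,x)$ and $\zeta=0$ for $x<y_e$, which proves the claim.

By compactness and semicontinuity, there are $\eta,\theta>0$, independent of $x$, such that the integrand is at least $\theta$ whenever $|q-p_e(x)\mathbf 1|\le\eta$. For a path that stays in this region, \eqref{eq:diff} and the fact above give $|q_i-q_j|\le2e/\theta$. As $\Psi$ is Lipschitz in $q$ on $[-B,B]^n$, we get $|\dot q_1-\Psi_1(q_1\mathbf 1)|\le L_1e$ for a constant $L_1$. Now $\Psi_1(s\mathbf 1)=s-\lambda G+\lambda H^-(x,s)$ vanishes at $s=p_e$ and has slope at least $1$. So $|q_1-p_e|\le L_1e$, and therefore $|q-p_e\mathbf 1|\le(L_1+2/\theta)e$.

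\emph{Step 2: if $e=0$, then $q\equiv p_e\mathbf 1$.} Since $\Psi_i\le q_i+\lambda nq_i^+-\lambda G$, boundedness forces $q_i\ge\underline q:=\lambda G/(1+\lambda n)>0$. With $a_i=\hat a(q_i)$ and $\ell(s)=1/\lambda+(\pi(x,s)-G)/s$, the equation reads
\[
\dot q_i=\lambda q_i\Big[\ell(q_i)+\sum_{j\ne i}a_j\Big].
\]
Define
\[
\Phi(q)=\sum_{i<j}\hat a(q_i)\hat a(q_j)+\sum_i\int_{\underline q}^{q_i}\ell(s)\,\dd\hat a(s).
\]
Along a bounded solution, $\Phi$ is Lipschitz in time, with derivative $\sum_i\dot a_i\dot q_i/(\lambda q_i)$ a.e. Because $\hat a$ is increasing and Lipschitz, each term is non-negative, and vanishes only if $\dot a_i=0$.

Thus $\Phi(q(t))$ converges. The solution starting from any limit point of $q(t)$ consists of limit points, so it is bounded and $\Phi$ is constant along it. All efforts are then constant along it, so $\dot q_i=(1+\lambda A)q_i-\text{const}$, and boundedness makes it stationary. Hence the limit point is $p_e\mathbf 1$, and $q(t)\to p_e\mathbf 1$. By Step 1, $q(t)=p_e\mathbf 1$ for large $t$. By uniqueness for Lipschitz differential equations, this holds for all $t$.

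\emph{Step 3: the general case.} There is $e_0>0$ such that all paths with $e\le e_0$ stay within $\eta$ of $p_e\mathbf 1$. Otherwise, after shifting time, there would be paths $q^m$ with $e_m\to0$, $x_m\to x$ and $|q^m(0)-p_e(x_m)\mathbf 1|>\eta$. By the Arzel\`a--Ascoli theorem, a subsequence would converge locally uniformly to a bounded exact solution at $x$ with $q(0)\ne p_e(x)\mathbf 1$, contrary to Step 2. So Step 1 covers $e\le e_0$. For $e>e_0$, any $L\ge(B+\max_{x\le x_e}|p_e(x)|)/e_0$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppe}]
Suppose that $\Lambda<0$. By continuity, there is $x\in(y_e,x_e)$ such that $a^0=\alpha_e(x)\in(0,1)$ satisfies $(1+\lambda na^0)c_{11}(a^0)<\lambda c_1(a^0)$. By Lemma~\ref{lem:static}, $\lambda(G+c(a^0))=(1+\lambda na^0)c_1(a^0)$. So $(G+c)c_{11}<c_1^2$ at $a^0$, which means that $\log(G+c)$ is strictly concave near $a^0$. Any maximiser over $[0,1]^n$ of
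\[
\log(1+\lambda A)-\sum_i\log\big(G+c(a_i)\big)
\]
is a Nash equilibrium of $\mathcal G_x$. The profile $a^0\mathbf 1$ is not a maximiser, since shifting a little effort from one agent to another raises this function. Lemma~\ref{lem:static} therefore yields an asymmetric MPE.

Now suppose that $\Lambda>0$ and $c_{11}>0$. Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:static}. Assume (iii) and fix a PPE. Its payoffs are bounded on histories with $x_h\le x_e$, by Lemma~\ref{lem:dp} and because the envelopes in Proposition~\ref{prop:growth} are locally bounded. Let $K^jV^i(h)$ be $i$'s expected payoff after an innovation by $j$ at $h$.

Fix $x\le x_e$, and suppose that $|K^jV^i-Kv_e(x)|\le e$ for all $i$ and $j$, at all histories with state $x$. Starting from any such history, put $q_i(t)=\lambda(Kv_e(x)-V^i(h_t))$. By Lemma~\ref{lem:dp}, for a.e.\ $t$,
\begin{gather*}
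\sigma^j=\hat a\big(q_j+\lambda(K^jV^j-Kv_e)\big),\\
\dot q_i=q_i-\lambda G-\lambda c(\sigma^i)+\lambda\sum_j\sigma^j\big[q_i+\lambda(K^jV^i-Kv_e)\big].
\end{gather*}
So $|\dot q-\Psi(q,x)|$ is at most a constant times $e$. By Lemma~\ref{lem:stab}, there is $L_2$, independent of $x$ and $e$, such that $|V^i-v_e(x)|\le L_2e$ at all histories with state $x$.

Choose $\epsilon>0$ with $L_2F(\epsilon)<1$. Suppose that $V^i=v_e$ for all $i$ at all histories with state above some $\hat x\le x_e$. This is true for $\hat x=x_e$, by Curello's Proposition 9. Let $S<\infty$ be the supremum of $|V^i-v_e|$ over agents and over histories with state in $(\hat x-\epsilon,\hat x]$. At these states we may take $e=F(\epsilon)S$. Thus $S\le L_2F(\epsilon)S$, and $S=0$. After finitely many such steps, $V^i=v_e$ everywhere. Lemma~\ref{lem:dp} then gives $\sigma^i=\hat a(p_e)=\alpha_e$ outside a negligible set of histories with state at most $x_e$, which proves (i).
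\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
The hypothesis implies that $c_{11}>0$ and $\Lambda>0$. Suppose that an equilibrium of $\mathcal G_x$ has $a_i>a_j$. Then $q_i\ge c_1(a_i)$ and $q_j\le c_1(a_j)$, so \eqref{eq:q} gives
\[
\int_{a_j}^{a_i}\big[(1+\lambda A)c_{11}(a)-\lambda c_1(a)\big]\dd a\le0 .
\]
As $A\ge a_i$, this is impossible whenever $c_{11}>0$ and $\lambda c_1\le(1+\lambda a)c_{11}$. So (iii) holds, and hence (i) holds.

In the quadratic case, $x_e=\lambda\mu$, and the hypothesis reads $\gamma>\lambda^2\mu$. Evaluating at $x_e$ gives $\Lambda\le\gamma-\lambda^2\mu$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:border}]
Here $\mu=x_e=1$, and $\Lambda$ is the minimum of $1-x+\alpha_e(x)$, which is $0$. Condition (iii) holds by the previous proof, which needed only the weak inequality.

I construct a PPE in which one agent works, the other rests, and they swap roles after every innovation. Write $s=1-x$. I seek functions $a,w_1,w_2\ge0$ that vanish for $x\ge1$ and, for $0<s\le10^{-4}$, satisfy
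\[
a+\frac{a^2}2=s+Kw_2,\qquad w_1=\frac{a^2}2,\qquad w_2=\frac a{1+a}\,(1+Kw_1).
\]
These equations define an increasing map on pairs $(w_1,w_2)$. It preserves the bounds $w_1\le2s^2$ and $w_2\le3s$, since they imply $Kw_2\le3sF(s)\le s$ and so $a\le2s$. Iterating from zero gives a solution. It satisfies $a\ge s/(1+s)$, and so $w_2\ge s/2$. Consequently,
\begin{equation}\label{eq:rest}
Kw_2\ge\frac s4F(s/2)=\frac s4\sqrt{s/6}\ge6s^2\ge Kw_1+sa+\frac{a^2}2 .
\end{equation}

Let the worker exert $a$ and have payoff $x+w_1$, and let the other agent have payoff $x+w_2$. An innovation is worth $1+Kw_2-w_1=x+a=c_1(a,x)$ to the worker. So $a$ is optimal for her, and her surplus is $a(x+a)-c(a,x)=w_1$. To the resting agent, an innovation is worth
\[
1+Kw_1-w_2=\frac{1+Kw_1}{1+a}.
\]
By \eqref{eq:rest}, this is at most $1-s=c_1(0,x)$. So resting is optimal, and her surplus is $w_2$. For $x\ge1$, zero effort is optimal for both agents.

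Use this profile when the initial state lies in $[1-10^{-4},1)$, and $\alpha_e$ otherwise. By Lemma~\ref{lem:dp} it is a PPE, and it is asymmetric.
\end{proof}

\end{document}
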